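\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gF}{\mathfrak F}
\newcommand{\eF}{\epsilon_{\rm F}}

\title{A short proof of the perturbation theorem for reduced \\
Hartree-Fock ground states with a degenerate Fermi level}
\author{Claude}
\date{Autonomous unpublished manuscript}

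\begin{document}

\maketitle

\begin{abstract}
We consider the reduced Hartree-Fock (rHF) model of a molecule whose Fermi level is a
degenerate, fractionally occupied eigenvalue of the mean-field Hamiltonian. Canc\`es and
Mourad proved that the ground state remains unique under a small external potential and
depends analytically on it, that the Fermi level does not split, and that Wigner's
$(2n+1)$-rule holds. We give a shorter proof of their whole theorem. The implicit function
theorem is applied once, to the requirement that the rotated mean-field Hamiltonian be
block diagonal and scalar at the Fermi level. Convexity then shows that the solution is
the ground state. No manifold structure, compactness argument or eigenvalue perturbation
theory is needed.
\end{abstract}

\section{Introduction}

In linear perturbation theory, a degenerate eigenvalue is usually split by the
perturbation~\cite{Kato}. Self-consistent models with fractional occupation numbers behave
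differently. Electrons can move between the orbitals of a partially filled level, and the
resulting change in the mean field can restore the degeneracy. This situation lies outside
standard Density Functional Perturbation Theory (see the review~\cite{BGDG}), in which a
gap separates the occupied states of a molecule from the empty ones.

The mathematical theory is due to Canc\`es and Mourad~\cite[Theorem~12]{CM}, who treated
the reduced Hartree-Fock (rHF) model. Palenik and Dunlap~\cite{PD1,PD2} later obtained
perturbation expansions for Kohn-Sham models by formal arguments. To our knowledge, the
proof in~\cite{CM} is the only complete one. It first shows that a certain map $\Gamma$ is
a local chart of a manifold of density matrices, using results on Banach-Lie
groups~\cite{ChM}, and finds a local minimizer on that manifold. To return to the original
problem, it uses minimizing sequences, a spectral stability lemma, and first- and
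second-order optimality conditions in a second chart centered at the perturbed state. The
two forms of Wigner's rule are then proved separately, one by a cancellation among
multi-index sums and the other by a trace estimate.

The aim of this article is to prove the same theorem without these steps. We reverse the
order of the argument. Instead of finding a minimizer and deducing the structure of its
Hamiltonian, we solve directly for that structure: we look for a rotation $U$ and an
occupation matrix such that $U^*HU$ is block diagonal, with a scalar block at the Fermi
level, $H$ being the corresponding mean-field Hamiltonian. The absence of splitting is
then part of the equation, and one convexity inequality compares the solution with every
admissible density matrix. We therefore never need to know whether $\Gamma$ is injective,
or what its range is. Both forms of Wigner's rule follow from one application of Taylor's
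formula.

Several ingredients are borrowed. The map $\Gamma$ (see also~\cite{CKST}), the operator
$\Theta$, the reason for its coercivity, and the use of a line segment to pass from local
to global uniqueness all come from~\cite{CM}; we prove what we need about them. Block
diagonalization by the exponential of an off-diagonal generator is the Schrieffer-Wolff
method~\cite{SW,BDL}, and the condition that the Fermi block be scalar appears, order by
order, in~\cite{PD2}. In semidefinite programming, it is standard to solve the optimality
system locally under strict complementarity~\cite{Sha}, and the $Q$ method~\cite{AHO} does
so in a rotating frame. The variational derivation of Wigner's rule is
classical~\cite{Gon,BGDG}. Our contribution is to combine these ideas into a direct proof.

Section~\ref{sec:model} presents the model and the assumptions. In
Section~\ref{sec:perturbation}, we introduce the block diagonalization equation and state
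three lemmas and the main theorem. Section~\ref{sec:extensions} mentions two variants. All
the proofs are collected in Section~\ref{sec:proofs}.

\section{The rHF model and its ground states}
\label{sec:model}

All function spaces are spaces of real-valued functions on $\R^3$, and spin is ignored.
The nuclear potential is $V=-\sum_{k=1}^M z_k\,v(\cdot-R_k)$, where $z_k\in\N^*$,
$R_k\in\R^3$, and $v$ is either $|\cdot|^{-1}$ or its convolution with a smooth, compactly
supported, radial probability density. The perturbation $W$ lies in
$$
\cC':=\{W\in L^6 \;|\; \nabla W\in (L^2)^3\},\qquad \|W\|_{\cC'}:=\|\nabla W\|_{L^2},
$$
and $B_\eta(\cC')$ is the open ball of radius $\eta$ centered at $0$. The states of $N$
electrons are the elements of
$$
\cK_N:=\{\gamma=\gamma^* \mbox{ on } L^2 \;|\; 0\le\gamma\le1,\ \tr(\gamma)=N,\
\tr(-\Delta\gamma)<\infty\}.
$$
Let $\rho_\gamma$ be the density of $\gamma$ and
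$D(f,g):=\iint f(x)g(y)|x-y|^{-1}dx\,dy$. The energy and the mean-field Hamiltonian of
$\gamma$ are
\begin{align*}
E^{\rm rHF}(\gamma,W)&:=\tr\Big(-\frac12\Delta\gamma\Big)+\int_{\R^3}\rho_\gamma(V+W)
+\frac12D(\rho_\gamma,\rho_\gamma),\\
H(\gamma,W)&:=-\frac12\Delta+V+W+\rho_\gamma\star|\cdot|^{-1}.
\end{align*}
The operator $H(\gamma,W)$ is self-adjoint with domain $H^2$ and form domain $H^1$. A
ground state is a minimizer of
\begin{equation}\label{eq:min}
\cE^{\rm rHF}(W):=\inf\{E^{\rm rHF}(\gamma,W),\ \gamma\in\cK_N\}.
\end{equation}

We assume that $\sum_k z_k\ge N$. By a theorem of Solovej~\cite{Sol}, problem
\eqref{eq:min} with $W=0$ then has a ground state $\gamma_0$, and
$$
\gamma_0=\one_{(-\infty,\eF^0)}(H_0)+\delta_0,\qquad 0\le\delta_0\le1,\qquad
\Ran(\delta_0)\subset\Ker(H_0-\eF^0),
$$
where $H_0:=H(\gamma_0,0)$ and $\eF^0\le0$ is the Fermi level. The essential spectrum of
$H_0$ is $[0,+\infty)$.

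Set $h:=H_0-\eF^0$. We split $L^2=\cH_{\rm f}\oplus\cH_{\rm p}\oplus\cH_{\rm u}$ into the
spectral subspaces on which $h$ is negative, zero and positive (the fully occupied,
partially occupied and unoccupied states), and write $N_{\rm f}:=\dim\cH_{\rm f}$ and
$N_{\rm p}:=\dim\cH_{\rm p}$. In this decomposition,
$$
\gamma_0={\rm diag}(1,\Lambda,0),\qquad h={\rm diag}(h_{\rm f},0,h_{\rm u}).
$$
The assumptions of~\cite{CM} are the following.
\begin{itemize}
\item[(A1)] \emph{Degenerate case.} The $N^{\rm th}$ and $(N+1)^{\rm st}$ eigenvalues of
$H_0$, counted with multiplicity, are equal and negative. Their common value is $\eF^0$.
\item[(A2)] \emph{Independence of products.} If $(\phi_i)$ is an orthonormal basis of
$\cH_{\rm p}$ and $M$ is a real symmetric matrix with $\sum_{i,j}M_{ij}\phi_i\phi_j=0$,
then $M=0$.
\item[(A3)] \emph{Fractional occupation.} All the eigenvalues of $\Lambda$ lie in $(0,1)$.
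\end{itemize}
They are in force from now on. By (A1), $\cH_{\rm f}$ and $\cH_{\rm p}$ are
finite-dimensional subspaces of $H^2$, and $h_{\rm u}$ is bounded below by a positive
constant. Since also
$\langle u,hu\rangle\ge\frac14\|\nabla u\|_{L^2}^2-C\|u\|_{L^2}^2$, there is $g>0$ such
that
\begin{equation}\label{eq:gap}
\langle u,hu\rangle\le-g\|u\|_{H^1}^2\ \mbox{ on }\cH_{\rm f},\qquad
\langle u,hu\rangle\ge g\|u\|_{H^1}^2\ \mbox{ on }\cH_{\rm u}\cap H^1.
\end{equation}

Let $\gS_1$ be the trace class and $J:=(1-\Delta)^{1/2}$. Density matrices will be placed
in $\gX$, and Hamiltonians, viewed as bilinear forms on $H^1$, in $\gF$, where
$$
\gX:=J^{-1}\gS_1J^{-1},\quad \|T\|_\gX:=\|JTJ\|_{\gS_1},\qquad
\gF:=\mathcal B(H^1,H^{-1}).
$$
We use three standard facts.
\begin{itemize}
\item Since $\|J^{-2}\|\le1$, $\gX$ is a Banach algebra. Its elements map $H^{-1}$ to
$H^1$, it contains $\cK_N$, and $\||u\rangle\langle v|\|_\gX=\|u\|_{H^1}\|v\|_{H^1}$. It
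embeds continuously in the space $\gS_{1,1}$ of~\cite{CM}, whose norm is
$\|T\|_{\gS_1}+\||\nabla|T|\nabla|\|_{\gS_1}$.
\item The pairing $\tr(KT):=\tr\big((J^{-1}KJ^{-1})(JTJ)\big)$ is continuous on
$\gF\times\gX$, and $\tr(K[S,T])=\tr([K,S]T)$ for $S,T\in\gX$.
\item By the H\"older, Sobolev and Hardy-Littlewood-Sobolev inequalities~\cite{LL}, the
map $T\mapsto\rho_T$ is continuous from $\gX$ to $L^{6/5}$, the map
$\rho\mapsto\rho\star|\cdot|^{-1}$ is continuous from $L^{6/5}$ to $L^6$, and
$\cC'\hookrightarrow L^6\hookrightarrow\gF$, with $\tr(wT)=\int\rho_Tw$ for $w\in L^6$.
The form $D$ is continuous and positive definite on $L^{6/5}$.
\end{itemize}
As the energy is quadratic, we have for all self-adjoint $\gamma,\gamma'\in\gX$
\begin{equation}\label{eq:quadratic}
E^{\rm rHF}(\gamma',W)-E^{\rm rHF}(\gamma,W)=\tr\big(H(\gamma,W)(\gamma'-\gamma)\big)
+\frac12D(\rho_{\gamma'-\gamma},\rho_{\gamma'-\gamma}).
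\end{equation}

\section{Perturbations of a degenerate ground state}
\label{sec:perturbation}

\subsection{Rotated density matrices}

The parameters are those of~\cite{CM}. Let $\cA$ be the space of quadruples
$A=(A_{\rm uf},A_{\rm up},A_{\rm pf},A_{\rm pp})$ of linear maps
$A_{\rm xy}:\cH_{\rm y}\to\cH_{\rm x}\cap H^1$ such that $A_{\rm pp}$ belongs to the space
$\cA_{\rm pp}$ of traceless self-adjoint operators on $\cH_{\rm p}$. By~\eqref{eq:gap},
$\cA$ is a Hilbert space for
$$
\|A\|^2:=\tr(A_{\rm uf}^*h_{\rm u}A_{\rm uf})+\tr(A_{\rm up}^*h_{\rm u}A_{\rm up})
+\tr(A_{\rm pf}^*A_{\rm pf})+\tr(A_{\rm pp}^2).
$$
We extend $A_{\rm pp}$ by zero to $L^2$, and set
$$
L_{\rm uo}(A):=\begin{bmatrix}0&0&-A_{\rm uf}^*\\0&0&-A_{\rm up}^*\\
A_{\rm uf}&A_{\rm up}&0\end{bmatrix},\qquad
L_{\rm pf}(A):=\begin{bmatrix}0&-A_{\rm pf}^*&0\\A_{\rm pf}&0&0\\0&0&0\end{bmatrix},
\qquad L:=L_{\rm uo}+L_{\rm pf},
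$$
$$
U(A):=e^{L_{\rm uo}(A)}e^{L_{\rm pf}(A)},\qquad
\Gamma(A):=U(A)\,(\gamma_0+A_{\rm pp})\,U(A)^*.
$$
The maps $L_{\rm uo}$ and $L_{\rm pf}$ are linear and continuous from $\cA$ to the Banach
algebra $\gX$, with skew-adjoint values. Hence $U-1$ and $\Gamma$ are real analytic from
$\cA$ to $\gX$, and $U(A)$ is an orthogonal operator on $L^2$ and an automorphism of
$H^1$. Moreover, $\Gamma(A)\in\cK_N$ whenever $0\le\Lambda+A_{\rm pp}\le1$, which by (A3)
is the case for small $A$.

With $\ad X:=[X,\cdot\,]$, the identity $e^XYe^{-X}=e^{\ad X}Y$ gives
\begin{equation}\label{eq:Gamma}
\Gamma(A)=\gamma_0+\sum_{l\ge1}\gamma_l(A,\dots,A),
\end{equation}
where the $l$-linear maps $\gamma_l:\cA^l\to\gX$, of norm at most $C^l/(l-1)!$, are
\begin{align*}
\gamma_l(A_1,\dots,A_l):={}&\sum_{i+j=l}\frac1{i!j!}
\Big(\prod_{m=1}^i\ad L_{\rm uo}(A_m)\Big)\Big(\prod_{m=i+1}^l\ad L_{\rm pf}(A_m)\Big)
\gamma_0\\
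&+\sum_{i+j=l-1}\frac1{i!j!}
\Big(\prod_{m=1}^i\ad L_{\rm uo}(A_m)\Big)\Big(\prod_{m=i+1}^{l-1}\ad L_{\rm pf}(A_m)\Big)
(A_l)_{\rm pp},
\end{align*}
the factors being ordered from left to right by increasing $m$. In particular,
\begin{equation}\label{eq:gamma1}
\gamma_1(A)=[L(A),\gamma_0]+A_{\rm pp}=
\begin{bmatrix}0&A_{\rm pf}^*(1-\Lambda)&A_{\rm uf}^*\\
(1-\Lambda)A_{\rm pf}&A_{\rm pp}&\Lambda A_{\rm up}^*\\
A_{\rm uf}&A_{\rm up}\Lambda&0\end{bmatrix}.
\end{equation}

\subsection{The block diagonalization equation}

The mean-field Hamiltonian of $\Gamma(A)$, seen in the rotated frame, is the symmetric
form
$$
K(A,W):=U(A)^*\,H(\Gamma(A),W)\,U(A)\in\gF.
$$
We define $G(A,W)$ in the dual $\cA'$ of $\cA$ by
$$
\forall A'\in\cA,\qquad \langle G(A,W),A'\rangle:=\tr\big(K(A,W)\,\gamma_1(A')\big).
$$
Both $K$ and $G$ are real analytic on $\cA\times\cC'$, since they are obtained from $U$,
$\Gamma$ and $W$ by continuous multilinear operations.

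\begin{lemma}\label{lem:zeros}
The equation $G(A,W)=0$ holds if and only if
$K(A,W)={\rm diag}(K_{\rm ff},\mu,K_{\rm uu})$ with $\mu\in\R$, as a form on
$H^1=\cH_{\rm f}\oplus\cH_{\rm p}\oplus(\cH_{\rm u}\cap H^1)$. In particular, $G(0,0)=0$.
\end{lemma}

The linearization of this equation involves the operator $\Theta:\cA\to\cA'$
of~\cite{CM}, associated with the continuous symmetric bilinear form
$$
\langle\Theta(A),A'\rangle:=a(A,A')+\frac12D(\rho_{\gamma_1(A)},\rho_{\gamma_1(A')}),
$$
where
$$
a(A,A'):=\tr\big(A_{\rm uf}'^{\,*}(h_{\rm u}A_{\rm uf}-A_{\rm uf}h_{\rm f})\big)
+\tr\big(\Lambda A_{\rm up}'^{\,*}h_{\rm u}A_{\rm up}\big)
-\tr\big(A_{\rm pf}'^{\,*}(1-\Lambda)A_{\rm pf}h_{\rm f}\big).
$$

\begin{lemma}\label{lem:Theta}
The operator $\Theta$ is a coercive isomorphism from $\cA$ to $\cA'$, and
$\partial_AG(0,0)=2\Theta$. In addition,
\begin{equation}\label{eq:Hessian}
\langle\Theta(A),A\rangle=\tr\big(H_0\gamma_2(A,A)\big)
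+\frac12D(\rho_{\gamma_1(A)},\rho_{\gamma_1(A)}),
\end{equation}
that is, $2\Theta$ is also the Hessian of $A\mapsto E^{\rm rHF}(\Gamma(A),0)$ at $0$.
\end{lemma}

The analytic implicit function theorem~\cite[Section~4.5]{BT} states that if a real
analytic map $G(x,y)$ between Banach spaces vanishes at $(0,0)$, and if
$\partial_xG(0,0)$ is an isomorphism, then its zeros near $(0,0)$ form the graph of a real
analytic function of $y$. By Lemmas~\ref{lem:zeros} and~\ref{lem:Theta}, there are thus
$\eta>0$, an open neighborhood $\cO$ of $0$ in $\cA$, and a real analytic map
$\widetilde A:B_\eta(\cC')\to\cO$, with $\widetilde A(0)=0$, such that
\begin{equation}\label{eq:IFT}
\forall (A,W)\in\cO\times B_\eta(\cC'),\qquad G(A,W)=0\iff A=\widetilde A(W).
\end{equation}
We set $\gamma_W:=\Gamma(\widetilde A(W))$ and $H_W:=H(\gamma_W,W)$, and denote by
$\eF^W$ the number $\mu$ given by Lemma~\ref{lem:zeros} for $A=\widetilde A(W)$.

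\begin{lemma}\label{lem:ground}
If $\eta$ is small enough, then for all $W\in B_\eta(\cC')$ we have $\eF^W<0$,
$0<\Lambda+\widetilde A(W)_{\rm pp}<1$ on $\cH_{\rm p}$, and
\begin{equation}\label{eq:spectral}
\Ran\one_{(-\infty,\eF^W)}(H_W)=U(\widetilde A(W))\,\cH_{\rm f},\qquad
\Ker(H_W-\eF^W)=U(\widetilde A(W))\,\cH_{\rm p}.
\end{equation}
Moreover, $\gamma_W$ is the unique minimizer of~\eqref{eq:min}.
\end{lemma}

\subsection{Rayleigh-Schr\"odinger expansions}

Fix $W\in\cC'$. For small $|\beta|$, write
$A_W(\beta):=\widetilde A(\beta W)=\sum_{k\ge1}\beta^kA_W^{(k)}$. The letters
$\alpha,\alpha'$ stand for finite, possibly empty, sequences of positive integers. The sum
of the entries of $\alpha$ is $|\alpha|_1$ and the largest one is $|\alpha|_\infty$, both
being $0$ if $\alpha=\emptyset$. For $\alpha=(\alpha_1,\dots,\alpha_l)$ and $A'\in\cA$,
let
$$
\gamma_W^\alpha:=\gamma_l\big(A_W^{(\alpha_1)},\dots,A_W^{(\alpha_l)}\big),\qquad
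\dot\gamma_W^\alpha(A'):=\sum_{i=1}^{l+1}
\gamma_{l+1}\Big(\tau_{(i,l+1)}\big(A_W^{(\alpha_1)},\dots,A_W^{(\alpha_l)},A'\big)\Big),
$$
where $\tau_{(i,j)}$ exchanges the $i^{\rm th}$ and $j^{\rm th}$ arguments. For the empty
sequence, $\gamma_W^\emptyset:=\gamma_0$ and $\dot\gamma_W^\emptyset(A')=\gamma_1(A')$.
Substituting $A_W(\beta)$ into~\eqref{eq:Gamma} and into its derivative yields the series
\begin{equation}\label{eq:series}
\Gamma(A_W(\beta))=\sum_\alpha\beta^{|\alpha|_1}\gamma_W^\alpha,\qquad
\Gamma'(A_W(\beta))A'=\sum_\alpha\beta^{|\alpha|_1}\dot\gamma_W^\alpha(A'),
\end{equation}
which converge absolutely in $\gX$ for small $|\beta|$.

\subsection{Main result}

\begin{theorem}[Canc\`es and Mourad {\cite[Theorem~12]{CM}}]\label{th:main}
Assume that $\sum_kz_k\ge N$ and that {\rm (A1)--(A3)} hold. There is $\eta>0$ with the
following properties.
\begin{enumerate}
\item {\rm Existence and uniqueness.} For each $W\in B_\eta(\cC')$, the only ground state
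of~\eqref{eq:min} is $\gamma_W$.

\item {\rm Persistence of the degeneracy.} For such $W$, the operator $H_W$ has at least
$N_{\rm f}+N_{\rm p}$ negative eigenvalues, counted with multiplicity. The
$(N_{\rm f}+1)^{\rm st}$ one is the Fermi level $\eF^W$, its multiplicity is $N_{\rm p}$,
and
$$
\gamma_W=\one_{(-\infty,\eF^W)}(H_W)+\delta_W,\qquad 0\le\delta_W\le1,\qquad
\Ran(\delta_W)=\Ker(H_W-\eF^W).
$$

\item {\rm Analyticity.} The maps $W\mapsto\gamma_W\in\gX\hookrightarrow\gS_{1,1}$ and
$W\mapsto\cE^{\rm rHF}(W)\in\R$ are real analytic on $B_\eta(\cC')$. For $W\in\cC'$ and
$|\beta|\,\|W\|_{\cC'}<\eta$, they are given by normally convergent series
$$
\gamma_{\beta W}=\gamma_0+\sum_{k\ge1}\beta^k\gamma_W^{(k)},\qquad
\cE^{\rm rHF}(\beta W)=\cE^{\rm rHF}(0)+\sum_{k\ge1}\beta^k\cE_W^{(k)}.
$$

\item {\rm Recursion for the coefficients.} For $k\ge1$, we have
$\gamma_W^{(k)}=\sum_{|\alpha|_1=k}\gamma_W^\alpha$, and $A_W^{(k)}$ is the unique
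solution in $\cA$ of $\Theta(A_W^{(k)})=-\frac12B_W^{(k)}$, where $B_W^{(k)}\in\cA'$ is
determined by $W$ and $A_W^{(1)},\dots,A_W^{(k-1)}$ through
\begin{align}
\langle B_W^{(k)},A'\rangle:={}&\sum_{\substack{|\alpha|_1=k\\|\alpha|_\infty<k}}
\tr\big(H_0\dot\gamma_W^\alpha(A')\big)
+\sum_{\substack{|\alpha|_1+|\alpha'|_1=k\\ \alpha\ne\emptyset,\ |\alpha|_\infty<k}}
D\big(\rho_{\gamma_W^\alpha},\rho_{\dot\gamma_W^{\alpha'}(A')}\big)\nonumber\\
&+\sum_{|\alpha|_1=k-1}\int_{\R^3}\rho_{\dot\gamma_W^\alpha(A')}W.\label{eq:B}
\end{align}
In particular, $\langle B_W^{(1)},A'\rangle=\int_{\R^3}\rho_{\gamma_1(A')}W$.

\item {\rm Wigner's rule for the coefficients.} For $n\in\N$ and $1\le k\le2n+1$,
\begin{equation}\label{eq:Wigner1}
\cE_W^{(k)}=\sum_{\substack{|\alpha|_1=k\\|\alpha|_\infty\le n}}\tr(H_0\gamma_W^\alpha)
+\frac12\sum_{\substack{|\alpha|_1+|\alpha'|_1=k,\ \alpha,\alpha'\ne\emptyset\\
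|\alpha|_\infty,\,|\alpha'|_\infty\le n}}
D\big(\rho_{\gamma_W^\alpha},\rho_{\gamma_W^{\alpha'}}\big)
+\sum_{\substack{|\alpha|_1=k-1\\|\alpha|_\infty\le n}}\int_{\R^3}\rho_{\gamma_W^\alpha}W.
\end{equation}

\item {\rm Wigner's rule for the trial state.} For $n\in\N$, as $\beta\to0$,
\begin{equation}\label{eq:Wigner2}
0\le E^{\rm rHF}\Big(\Gamma\Big(\sum_{k=1}^n\beta^kA_W^{(k)}\Big),\beta W\Big)
-\cE^{\rm rHF}(\beta W)=O(|\beta|^{2n+2}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Sorting the sums by the lengths of $\alpha$ and $\alpha'$ gives the formulas of~\cite{CM},
up to three misprints in the version cited, which are corrected above. First, for $k\ge2$,
the last sum in~\eqref{eq:B} is restricted there to $|\alpha|_\infty\le k-2$; this drops
the term $\alpha=(k-1)$, which is present in the gradient of the energy. Second, for $n=0$
and $k=1$, the term $\alpha=\emptyset$ of~\eqref{eq:Wigner1}, which gives
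$\cE_W^{(1)}=\int\rho_{\gamma_0}W$, is left out. Third, the potential in the first term
of~\eqref{eq:Wigner2} is written $W$ instead of $\beta W$.
\end{remark}

\begin{remark}\rm
The use of real scalars, implicit in~\cite{CM}, is needed for uniqueness. Over $\mathbb C$,
adding to $\gamma_0$ a small real multiple of
$i(|\phi_1\rangle\langle\phi_2|-|\phi_2\rangle\langle\phi_1|)$, with $\phi_1,\phi_2$ as in
(A2), would give another state with the same energy.
\end{remark}

\section{Extensions}
\label{sec:extensions}

The proofs below also cover the following two settings.
\begin{itemize}
\item \emph{Nonlocal perturbations.} The potential $W$ enters only as a symmetric element
of $\gF$. One may therefore replace $\cC'$ by the space of all such elements, and
$\int\rho_\gamma W$ by $\tr(W\gamma)$. For small $W$, the form $H_W$ is closed and bounded
below on $H^1$, and so defines a self-adjoint operator.
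\item \emph{The non-degenerate case.} If the $N^{\rm th}$ eigenvalue of $H_0$ is separated
from the spectrum above it, choose $\eF^0$ inside the gap. Then $\cH_{\rm p}=\{0\}$,
assumptions (A2) and (A3) are void, and one takes $\mu=\eF^0$ throughout. Statement~2
becomes $\gamma_W=\one_{(-\infty,\eF^0)}(H_W)$, and the other five are unchanged.
\end{itemize}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:zeros}}

By (A3), $\Lambda$ and $1-\Lambda$ are invertible. So~\eqref{eq:gamma1} shows that the
range of $\gamma_1$ is spanned by $\cA_{\rm pp}$ and by the operators
$|u\rangle\langle v|+|v\rangle\langle u|$, where $u,v\in H^1$ lie in two different spaces
among $\cH_{\rm f},\cH_{\rm p},\cH_{\rm u}$. A symmetric form $K$ annihilates the latter
operators if and only if it is block diagonal. It annihilates $\cA_{\rm pp}$ if and only
if $K_{\rm pp}$ is scalar. Finally, $K(0,0)=H_0$ has both properties. \qed

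\subsection{Proof of Lemma~\ref{lem:Theta}}

\noindent{\bf Step 1:} the derivative of $G$. Since $U(A)=1+L(A)+O(\|A\|^2)$, we have in
$\gF$
$$
K(A,0)=H_0+[H_0,L(A)]+\rho_{\gamma_1(A)}\star|\cdot|^{-1}+O(\|A\|^2).
$$
The form $[H_0,L(A)]=[h,L(A)]$ is symmetric, its diagonal blocks vanish, and its uf, up
and pf blocks are $h_{\rm u}A_{\rm uf}-A_{\rm uf}h_{\rm f}$, $h_{\rm u}A_{\rm up}$ and
$-A_{\rm pf}h_{\rm f}$. Pairing it with~\eqref{eq:gamma1} gives
\begin{equation}\label{eq:a}
\tr\big([H_0,L(A)]\,\gamma_1(A')\big)=2a(A,A').
\end{equation}
Hence $\partial_AG(0,0)=2\Theta$.

\medskip\noindent{\bf Step 2:} proof of~\eqref{eq:Hessian}. Omitting the argument $A$, the
definition of $\gamma_2$ and the Jacobi identity give
$$
2\gamma_2(A,A)=[L,\gamma_1(A)]+[L,A_{\rm pp}]+[[L_{\rm uo},L_{\rm pf}],\gamma_0].
$$
As $H_0$ commutes with $A_{\rm pp}$ and $\gamma_0$, the last two terms have zero trace
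against $H_0$. By~\eqref{eq:a}, we obtain $\tr(H_0\gamma_2(A,A))=a(A,A)$, which
is~\eqref{eq:Hessian}. By~\eqref{eq:quadratic} and~\eqref{eq:Gamma}, the right-hand side
of~\eqref{eq:Hessian} is the quadratic term of $E^{\rm rHF}(\Gamma(A),0)$.

\medskip\noindent{\bf Step 3:} coercivity. Let
$A^\flat:=(A_{\rm uf},A_{\rm up},A_{\rm pf},0)$. By~\eqref{eq:gap} and (A3), we have
$a(A,A)\ge c\|A^\flat\|^2$ for some $c>0$. By (A2), $M\mapsto D(\rho_M,\rho_M)^{1/2}$ is a
norm on the finite-dimensional space $\cA_{\rm pp}$. As
$A_{\rm pp}=\gamma_1(A)-\gamma_1(A^\flat)$, it follows that
$$
\tr(A_{\rm pp}^2)\le C\big(D(\rho_{\gamma_1(A)},\rho_{\gamma_1(A)})+\|A^\flat\|^2\big).
$$
Thus $\|A\|^2\le C'\langle\Theta(A),A\rangle$, and $\Theta$ is an isomorphism by the
Lax-Milgram lemma. \qed

\subsection{Proof of Lemma~\ref{lem:ground}}

Write $A:=\widetilde A(W)$, $U:=U(A)$, $K:=K(A,W)$ and $\mu:=\eF^W$. By
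Lemma~\ref{lem:zeros}, $K={\rm diag}(K_{\rm ff},\mu,K_{\rm uu})$.

\medskip\noindent{\bf Step 1:} the spectrum. As $W\to0$, we have $A\to0$ and $K\to H_0$ in
$\gF$, hence $\mu\to\eF^0$. In view of (A1), (A3) and~\eqref{eq:gap}, we can reduce $\eta$
so that
\begin{equation}\label{eq:signs}
\mu<0,\qquad 0<\Lambda+A_{\rm pp}<1,\qquad K_{\rm ff}\le\mu-\frac g2,\qquad
K_{\rm uu}\ge\mu+\frac g2.
\end{equation}
In particular, $\gamma_W\in\cK_N$. Since $K$ is the form of $U^*H_WU$, the three subspaces
$\cH_{\rm f},\cH_{\rm p},\cH_{\rm u}$ reduce this operator, and~\eqref{eq:spectral}
follows from~\eqref{eq:signs}.

\medskip\noindent{\bf Step 2:} minimality. Let $\gamma\in\cK_N$, and set
$\sigma:=U^*\gamma U\in\cK_N$ and $\rho:=\rho_{\gamma-\gamma_W}$. Using
\eqref{eq:quadratic}, $\tr(\gamma-\gamma_W)=0$ and~\eqref{eq:signs}, we get
\begin{align*}
E^{\rm rHF}(\gamma,W)-E^{\rm rHF}(\gamma_W,W)
&=\tr\big((K-\mu)(\sigma-\gamma_0-A_{\rm pp})\big)+\frac12D(\rho,\rho)\\
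&=\tr\big((\mu-K_{\rm ff})(1-\sigma_{\rm ff})\big)
+\tr\big((K_{\rm uu}-\mu)\sigma_{\rm uu}\big)+\frac12D(\rho,\rho)\\
&\ge\frac g2\tr(1-\sigma_{\rm ff})+\frac g2\tr(\sigma_{\rm uu})+\frac12D(\rho,\rho).
\end{align*}
The last three terms are non-negative because $0\le\sigma\le1$. So $\gamma_W$ is a
minimizer.

\medskip\noindent{\bf Step 3:} uniqueness. If $\gamma$ is also a minimizer, then
$\sigma_{\rm ff}=1$, $\sigma_{\rm uu}=0$ and $\rho=0$. As $\sigma$ and $1-\sigma$ are
non-negative, $\sigma$ vanishes on $\cH_{\rm u}$ and is the identity on $\cH_{\rm f}$.
Comparing traces, we find $\sigma=\gamma_0+A_{\rm pp}+M$ with $M\in\cA_{\rm pp}$.

Let $A_t:=A+(0,0,0,tM)$. Then $U(A_t)=U$, and $\Gamma(A_t)=(1-t)\gamma_W+t\gamma$ has the
same density as $\gamma_W$. Therefore $K(A_t,W)=K$, and $G(A_t,W)=0$. For small $t>0$, we
have $A_t\in\cO$, so that $A_t=A$ by~\eqref{eq:IFT}. Hence $M=0$ and $\gamma=\gamma_W$.
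\qed

\subsection{Proof of Theorem~\ref{th:main}}

\noindent{\bf Step 1:} statements 1, 2 and 3. The first two follow from
Lemma~\ref{lem:ground}, with $\delta_W:=U(\delta_0+A_{\rm pp})U^*$ in the notation of its
proof. Next, set $E(A,W):=E^{\rm rHF}(\Gamma(A),W)$. By~\eqref{eq:quadratic},
\begin{equation}\label{eq:E}
E(A,W)=\cE^{\rm rHF}(0)+\tr\big(H_0(\Gamma(A)-\gamma_0)\big)
+\frac12D(\rho_{\Gamma(A)-\gamma_0},\rho_{\Gamma(A)-\gamma_0})
+\int_{\R^3}\rho_{\Gamma(A)}W,
\end{equation}
so $E$ is real analytic. By composition, so are $\gamma_W=\Gamma(\widetilde A(W))$ and
$\cE^{\rm rHF}(W)=E(\widetilde A(W),W)$. Their Taylor series at $0$ converge normally, and
represent them, on some ball. Taking $\eta$ smaller than its radius proves statement~3.

\medskip\noindent{\bf Step 2:} statement 4. The formula for $\gamma_W^{(k)}$ is read
from~\eqref{eq:series}. By~\eqref{eq:signs}, $\Gamma$ maps a neighborhood of $A_W(\beta)$
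into $\cK_N$. Hence $A_W(\beta)$ is a local minimizer of $E(\cdot,\beta W)$, and
\begin{equation}\label{eq:critical}
\partial_AE(A_W(\beta),\beta W)=0.
\end{equation}
Differentiate~\eqref{eq:E} in the direction $A'$ and insert~\eqref{eq:series}. The
coefficient of $\beta^k$ in~\eqref{eq:critical} reads
$$
\sum_{|\alpha|_1=k}\tr\big(H_0\dot\gamma_W^\alpha(A')\big)
+\sum_{\substack{|\alpha|_1+|\alpha'|_1=k\\ \alpha\ne\emptyset}}
D\big(\rho_{\gamma_W^\alpha},\rho_{\dot\gamma_W^{\alpha'}(A')}\big)
+\sum_{|\alpha|_1=k-1}\int_{\R^3}\rho_{\dot\gamma_W^\alpha(A')}W=0.
$$
Only the two terms with $\alpha=(k)$ contain $A_W^{(k)}$. By polarization
of~\eqref{eq:Hessian}, their sum is
$$
\tr\Big(H_0\big(\gamma_2(A_W^{(k)},A')+\gamma_2(A',A_W^{(k)})\big)\Big)
+D\big(\rho_{\gamma_1(A_W^{(k)})},\rho_{\gamma_1(A')}\big)
=2\langle\Theta(A_W^{(k)}),A'\rangle.
$$
The remaining terms are those of~\eqref{eq:B}. Thus $2\Theta(A_W^{(k)})+B_W^{(k)}=0$, and
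this problem is well posed by Lemma~\ref{lem:Theta}.

\medskip\noindent{\bf Step 3:} statements 5 and 6. Let
$P_n(\beta):=\sum_{k=1}^n\beta^kA_W^{(k)}$. For small $|\beta|$, we have
$\Gamma(P_n(\beta))\in\cK_N$, and the second derivative of $E$ is bounded near $(0,0)$. By
\eqref{eq:critical} and Taylor's formula,
$$
0\le E(P_n(\beta),\beta W)-E(A_W(\beta),\beta W)\le C\|P_n(\beta)-A_W(\beta)\|^2
=O(|\beta|^{2n+2}).
$$
This is~\eqref{eq:Wigner2}. It implies that, for $k\le2n+1$, $\cE_W^{(k)}$ is the
coefficient of $\beta^k$ in $E(P_n(\beta),\beta W)$. Inserting
$\Gamma(P_n(\beta))=\sum_{|\alpha|_\infty\le n}\beta^{|\alpha|_1}\gamma_W^\alpha$
into~\eqref{eq:E} shows that this coefficient is the right-hand side
of~\eqref{eq:Wigner1}. \qed

\end{document}
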